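\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
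\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{Cohomological rigidity without depth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the vanishing of one intermediate cohomology module $\hh^i_*(X,\cE\otimes\cE^*)$ says about an arbitrary vector bundle $\cE$ on a smooth hypersurface $X$ of odd dimension $n$: it holds exactly when $\cE$ is the cohomology of a complex of split bundles with at most $\min\{i,n-i\}$ terms. The same criterion is proved for odd-dimensional smooth complete intersections of any codimension whose equations are in triangular form, and, when $i=2$, for all complete intersections. The underlying local results remove the depth hypotheses from the Huneke--Wiegand rigidity theorem over hypersurfaces containing a field, and strengthen the Grothendieck--Lefschetz theorem of \v{C}esnavi\v{c}ius.
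\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\subseteq\PP^N_k$ be a complete intersection of dimension $n\geq 3$, and write $\hh^i_*(X,-)=\bigoplus_{s\in\ZZ}\hh^i(X,-\otimes\cO(s))$. A vector bundle is \emph{split} if it is a direct sum of bundles $\cO(s)$. The cohomological rigidity problem asks what can be said about a vector bundle $\cE$ on $X$ when
\[
\hh^i_*(X,\cE\otimes\cE^*)=0\quad\text{for a single } i \text{ with } 0<i<n.
\]

For $i=1$, the bundle splits if $X$ is a projective space, by work of Kempf \cite{Ke}, Luk and Yau \cite{LY}, and Huneke and Wiegand \cite{HW}. It also splits if $X$ is a smooth hypersurface of odd dimension, by Dao \cite[1.5]{D2}. On any complete intersection, \v{C}esnavi\v{c}ius \cite[1.2]{Ce} showed that the two vanishings $i=1$ and $i=2$ together force splitting. Higher values of $i$ were studied by Huneke and Wiegand \cite{HW} and by Asgharzadeh, Celikbas and Sadeghi \cite{ACS,ACS2} under depth conditions on $\cE$, for instance when $\cE$ is arithmetically Cohen--Macaulay.

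Without such conditions one cannot expect splitting. By a \emph{split monad with $m$ terms} for $\cE$ we mean a complex of split bundles, concentrated in $m$ consecutive degrees, whose only cohomology sheaf is $\cE$. If $\cE$ has one, then $\hh^i_*(X,\cE\otimes\cE^*)=0$ for $m\leq i\leq n-m$. Our main result says that, in the cases listed below, every vanishing arises in this way.

We call $X$ \emph{triangular} if, over the algebraic closure of $k$ and in suitable coordinates, it is defined by forms $f_1,\ldots,f_c$ such that $f_j\in\bar k[x_0,\ldots,x_{n+j}]$ is monic in $x_{n+j}$. Hypersurfaces are triangular. So are smooth intersections of two quadrics in characteristic different from two, and intersections of any number of diagonal hypersurfaces of the same degree; see Example \ref{tri}.

\begin{thm}\label{main}
Let $X\subseteq\PP^N_k$ be a complete intersection of dimension $n\geq3$, let $\cE$ be a vector bundle on $X$, and let $0<i<n$. Assume at least one of the following holds:
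\begin{enumerate}[\rm(i)]
\item $X$ is smooth and triangular (e.g., a smooth hypersurface), and $n$ is odd.
\item $X$ is a smooth complex hypersurface, and $i$ is even.
\item $i=2$ or $i=n-2$.
\end{enumerate}
Then $\hh^i_*(X,\cE\otimes\cE^*)=0$ if and only if $\cE$ has a split monad with at most $\min\{i,n-i\}$ terms.
\end{thm}

In particular, vanishing in degree $i$ forces vanishing in every degree between $i$ and $n-i$. A bundle with a one-term monad is split, so part (i) extends the theorems of Luk--Yau and Dao to a class of complete intersections of arbitrary codimension:

\begin{cor}\label{ly}
Let $X$ be a smooth triangular complete intersection of odd dimension $n\geq3$. Then a vector bundle $\cE$ on $X$ splits if and only if $\hh^1_*(X,\cE\otimes\cE^*)=0$.
\end{cor}

Parts (i) and (ii) of Theorem \ref{main} come from Theorem \ref{rigid}, a local statement about arbitrary pairs of bundles. The rigidity theorem of Huneke and Wiegand \cite[2.4]{HW}, and its extension in \cite[Section 3]{ACS}, draw conclusions from $\hh^r_\fm(M\otimes_RN)=0$ when both modules have depth at least $r$. The following special case of Theorem \ref{rigid} has no such hypothesis. In it, $\theta^R$ denotes Hochster's invariant \cite{Ho}.

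\begin{thm}\label{ihyp}
Let $R$ be a complete local hypersurface of dimension $d$ containing a field, and let $2\leq r<d$. Let $M$ and $N$ be finitely generated $R$-modules, locally free of positive rank on the punctured spectrum. For $L=M,N$ set
\[
a(L)=\max\big(\{1\}\cup\{j\leq r\mid\hh^j_\fm(L)\neq0\}\big)\quad\text{and}\quad b(L)=\min\{j\geq r\mid\hh^j_\fm(L)\neq0\}.
\]
If $\theta^R(M,N)=0$ and $\hh^r_\fm(M\otimes_RN)=0$, then the following hold:
\begin{enumerate}[\rm(a)]
\item $a(M)+a(N)\leq r<b(M)+b(N)-d$.
\item $\hh^j_\fm(M\otimes_RN)=0$ whenever $a(M)+a(N)\leq j<b(M)+b(N)-d$.
\end{enumerate}
\end{thm}

Part (iii) of Theorem \ref{main} comes from Theorem \ref{two}, which holds in mixed characteristic as well. Here is a special case.

\begin{thm}\label{itwo}
Let $R$ be a local complete intersection of dimension at least four, and let $M$ be a reflexive $R$-module which is locally free on the punctured spectrum. If $\hh^3_\fm(M\otimes_RM^*)=0$, then $\pd_R(M)\leq1$ or $\pd_R(M^*)\leq1$.
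\end{thm}

Theorem \ref{itwo} implies the local theorem of \v{C}esnavi\v{c}ius; see Corollary \ref{free}. It was known for $\depth_R(M)\geq3$ \cite[8.11]{ACS}, and the authors of that paper ask whether the depth assumption is needed. The answer is that it can be dropped, provided one allows $M^*$ in place of $M$; see also Example \ref{sharp}(ii).

Section 3 treats regular rings by reduction to the diagonal and rigidity of Koszul homology, as in Auslander \cite{Au} and Serre \cite{Se}. Section 4 contains the main step: a single vanishing survives when a tensor product over $R$ is replaced by the tensor product over a Noether normalization. The length count there is in the spirit of Lichtenbaum \cite{Li} and Dao \cite[2.8]{D1}. Section 5 combines Section 3 with the lifting method of Grothendieck \cite{SGA2} and \v{C}esnavi\v{c}ius \cite{Ce}. In Section 6 we prove Theorem \ref{main}. The use of a finite projection and of Hilbert series to study $\theta$ goes back to Moore, Piepmeyer, Spiroff and Walker \cite{MPSW}.

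We do not settle the problem for all complete intersections. In particular, for $n\geq5$ we do not know whether Corollary \ref{ly} holds without the triangularity assumption.

\section{Notations and preliminary results}

Throughout, $(R,\fm,k)$ is a Cohen--Macaulay local ring of dimension $d=n+1$ with punctured spectrum $U$. Modules are finitely generated, and $\NF(M)$ is the non-free locus of $M$. Complexes are indexed cohomologically, and $\tau$ denotes soft truncation. We write $\hh^a(V)$ for the cohomology of a sheaf $V$ on the open set where it is defined. Thus $\hh^a(\widetilde M|_U)=\hh^{a+1}_\fm(M)$ for $a\geq1$.

\begin{chunk}\label{depth}\textbf{Depth of a complex.}
For a complex $C$ with bounded finitely generated cohomology, set $\depth C=\inf\{j\mid\hh^j_\fm(C)\neq0\}$. We use the following standard facts.
\begin{enumerate}[\rm(i)]
\item $\depth C\geq\inf\{j\mid\hh^j(C)\neq0\}$, with equality if $\hh(C)$ has finite length.
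\item If $C$ is a bounded minimal free complex whose lowest nonzero term is in degree $-p$, then $\depth C=d-p$.
\item Let $K(\mathbf y)$ be the Koszul complex on $\mathbf y=y_1,\ldots,y_s\in\fm$, placed in degrees $-s,\ldots,0$. Then $\depth(K(\mathbf y)\otimes_RC)=\depth C-s$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{cores}\textbf{Coresolutions.}
Let $Z\subseteq\Spec R$ be closed of codimension at least $g\geq2$, and let $V$ be a vector bundle on $O=\Spec R\setminus Z$. A \emph{coresolution} of $V$ is a complex $F=(F^0\to F^1\to\cdots)$ of finite free $R$-modules whose restriction to $O$ is a locally split right resolution of $V$. To obtain one, dualize a free resolution of any module that restricts to $V^*$. Tensor products of coresolutions are coresolutions. Since $\hh^j_Z(F)=0$ for $j<g$, we have
\begin{equation}\label{e:cores}
\hh^a(F)\cong\hh^a(V)\quad\text{for } a\leq g-2.
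\end{equation}
These modules are therefore finitely generated, and they are supported on $Z$ if $a\geq1$.

Now let $C$ be any bounded complex whose restriction to $O$ is quasi-isomorphic to $V$. Assume $\hh^j(C)=0$ for $j>q$, and $\hh^j_Z(C)=0$ for $j\leq q+e$. Then every morphism $C\to\RG_Z(C)[e]$ in the derived category is zero, so restriction gives an injection
\begin{equation}\label{e:inj}
\Ext^e_R(C,C)\hookrightarrow\hh^e(V\otimes V^*).
\end{equation}

If $R$ is Gorenstein and $O=U$, then \eqref{e:cores} and local duality give
\begin{equation}\label{e:dual}
\hh^a(V^*)=0\iff\hh^{n-a}(V)=0\quad\text{for } 0<a<n.
\end{equation}
\end{chunk}

\begin{chunk}\label{monad}\textbf{Truncations and monads.}
The constructions here are due to Horrocks \cite{Hor}. Let $V$ be a nonzero vector bundle on $U$, so that $\hh^0(V)\neq0\neq\hh^n(V)$. For $0<i<n$ set
\[
q_i(V)=\max\{a\leq i\mid\hh^a(V)\neq0\},\qquad p_i(V)=n-\min\{a\geq i\mid\hh^a(V)\neq0\}.
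\]
Let $F$ be a coresolution of $V$. Then $\tau_{\leq i}F$ restricts to $V$ on $U$, and \eqref{e:cores} shows that $\RG_\fm(\tau_{\leq i}F)\simeq(\tau_{>i}\RG(U,V))[-1]$. Hence, if $\hh^i(V)=0$, then
\begin{equation}\label{e:trunc}
\sup\{j\mid\hh^j(\tau_{\leq i}F)\neq0\}=q_i(V)\quad\text{and}\quad\depth(\tau_{\leq i}F)=d-p_i(V)\geq i+2.
\end{equation}

A \emph{monad} for $V$ is a bounded complex of finite free modules whose restriction to $U$ is quasi-isomorphic to $V$. If $\hh^i(V)=0$ and $\tau_{\leq i}F$ is perfect, then the minimal free resolution of $\tau_{\leq i}F$ is a monad in degrees $[-p_i(V),q_i(V)]$, by \eqref{e:trunc} and \ref{depth}(ii).

Suppose $V$ and $W$ have monads in degrees $[-p,q]$ and $[-p',q']$. Their tensor product has no cohomology above degree $q+q'$, and has depth at least $d-p-p'$. Therefore
\begin{equation}\label{e:easy}
\hh^j(V\otimes W)=0\quad\text{for } q+q'<j<n-p-p'.
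\end{equation}
\end{chunk}

\begin{chunk}\label{kun}\textbf{Reduction to the diagonal.}
Let $Q=\Lambda[\![\mathbf x]\!]$, where $\Lambda$ is a field or a complete discrete valuation ring, and set $Q^e=\Lambda[\![\mathbf x,\mathbf x']\!]$. For $Q$-modules or complexes $A$ and $B$, let $A\boxtimes B=A[\![\mathbf x']\!]\otimes_{\Lambda[\![\mathbf x']\!]}B$ be the completed tensor product over $\Lambda$; see \cite[Chapter V]{Se}. If $A$ and $B$ are nonzero modules, then $A\boxtimes B\neq0$. For bounded complexes $F$ and $G$ of finite free modules,
\begin{equation}\label{e:diag}
F\otimes_QG\simeq K(\mathbf x-\mathbf x')\otimes_{Q^e}(F\boxtimes G).
\end{equation}

If $A$ is torsion-free over $\Lambda$, then a regular system of parameters of $\Lambda[\![\mathbf x']\!]$ is a regular sequence on $A[\![\mathbf x']\!]$. So $A\boxtimes-$ is exact by the local flatness criterion. This applies to the cycles and the boundaries of $F$. The usual proof of the K\"unneth formula then gives an injection
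\begin{equation}\label{e:kun}
\bigoplus_{a+b=j}\hh^a(F)\boxtimes\hh^b(G)\hookrightarrow\hh^j(F\boxtimes G),
\end{equation}
which is bijective when $\Lambda$ is a field.
\end{chunk}

We need two results on self-extensions. The second is \cite[4.2]{AB} for complexes, and its proof is the same.

\begin{thm}[Jothilingam \cite{Jo}]\label{joth}
Let $N$ be a module over a regular local ring $Q$. If $\Ext^e_Q(N,N)=0$ for some $e\geq1$, then $\pd_Q(N)<e$.
\end{thm}

\begin{lem}\label{perf}
Let $R$ be a complete local complete intersection, and let $C$ be a complex with bounded finitely generated cohomology. If $\Ext^{2e}_R(C,C)=0$ for some $e\geq1$, then $C$ is perfect.
\end{lem}

\begin{proof}
Let $L$ be the minimal free resolution of $C$, and let $\chi_1,\ldots,\chi_c\colon L\to L[2]$ be its Eisenbud operators \cite{Ei}. Each $\chi_s^e$ is null-homotopic, hence zero modulo $\fm$. Far enough to the left, $L$ is the minimal resolution of a module $N$. By Gulliksen's theorem \cite{Gu}, $\Ext_R(N,k)$ is finitely generated over $k[\chi_1,\ldots,\chi_c]$. As it is killed by every $\chi_s^e$, it is finite-dimensional. So $L$ is bounded.
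\end{proof}

\section{Koszul rigidity and tensor products over regular rings}

In this section we treat power series rings over a field, to which the next section will reduce. The method is classical, but we need it for complexes, so we give the details.

\begin{lem}\label{kos}
Let $C$ be a complex with bounded finitely generated cohomology, and let $\mathbf y=y_1,\ldots,y_s\in\fm$. If $\hh^i(K(\mathbf y)\otimes_RC)=0$, then the following hold:
\begin{enumerate}[\rm(a)]
\item $\hh^i(C)=0$.
\item $\depth(\tau_{>i}C)\geq i+s+1$.
\end{enumerate}
\end{lem}

\begin{proof}
For one element $y$, the module $\hh^i(C)/y\hh^i(C)$ embeds in $\hh^i(K(y)\otimes C)$. So (a) follows from Nakayama's lemma by induction on $s$.

Set $D_r=K(y_1,\ldots,y_r)\otimes\tau_{>i}C$. Since $K(\mathbf y)\otimes\tau_{\leq i}C$ has no cohomology in degree $i+1$, the hypothesis gives $\hh^i(D_s)=0$. By (a), $\hh^i(D_r)=0$ for every $r$. If the cohomology of $D_{r-1}$ lies in degrees $>i$, then that of $D_r$ lies in degrees $\geq i$, and hence in degrees $>i$. By induction this holds for $D_s$. Now (b) follows from parts (i) and (iii) of \ref{depth}.
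\end{proof}

\begin{prop}\label{reg}
Let $R=k[\![x_1,\ldots,x_d]\!]$, let $V$ and $W$ be nonzero vector bundles on $U$, and let $0<i<n$. Set $p=p_i(V)$, $q=q_i(V)$, $p'=p_i(W)$ and $q'=q_i(W)$. If $\hh^i(V\otimes W)=0$, then the following hold:
\begin{enumerate}[\rm(a)]
\item $q+q'<i<n-p-p'$.
\item $\hh^j(V\otimes W)=0$ whenever $q+q'<j<n-p-p'$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose bounded coresolutions $F$ and $G$ of $V$ and $W$. Then $C=F\boxtimes G$ is a complex over a regular local ring of dimension $2d$. By \eqref{e:cores} and \eqref{e:diag}, Lemma \ref{kos} applies to $C$ with $s=d$. Thus $\hh^i(C)=0$. Since $\hh^0(F)$ and $\hh^0(G)$ are nonzero, \eqref{e:kun} gives $\hh^i(V)=0=\hh^i(W)$. Hence $\tau_{\leq i}F$ and $\tau_{\leq i}G$ are represented by minimal monads in degrees $[-p,q]$ and $[-p',q']$, and (b) follows from \eqref{e:easy}.

The complex $C$ is free and lives in nonnegative degrees, so $\depth C\geq2d\geq i+d+2$. Lemma \ref{kos}(b) and the triangle $\tau_{\leq i}C\to C\to\tau_{>i}C$ give $\depth(\tau_{\leq i}C)\geq i+d+2$.

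Set $C'=\tau_{\leq i}F\boxtimes\tau_{\leq i}G$. By \eqref{e:kun}, the map $C'\to C$ is bijective on cohomology in degrees $\leq i$. Together with \ref{depth}(ii) and \eqref{e:trunc}, this yields
\begin{equation}\label{e:two}
\depth(\tau_{\leq i}C')\geq i+d+2\geq2i+4\quad\text{and}\quad\depth C'=2d-p-p'\geq2i+4.
\end{equation}
It follows that $\depth(\tau_{>i}C')\geq2i+3$.

On the other hand, the cohomology of $\tau_{>i}C'$ is a sum of modules $\hh^a(V)\boxtimes\hh^b(W)$ with $1\leq a,b\leq i$. So it has finite length and lies in degrees at most $2i$. By \ref{depth}(i), it must be zero. Since $\hh^{q+q'}(C')\neq0=\hh^i(C')$, we obtain $q+q'<i$. Moreover $C'\simeq\tau_{\leq i}C'$, so \eqref{e:two} gives $2d-p-p'\geq i+d+2$, that is, $i<n-p-p'$.
\end{proof}

\section{Rigidity over triangular complete intersections}

The aim of this section is to prove Theorem \ref{rigid} and deduce Theorem \ref{ihyp}. We start with a length count. Two elements $y,g$ of a ring $A$ form an \emph{exact pair} if $(0:y)=gA$ and $(0:g)=yA$. For an $A$-module $\Gamma$ we set
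\[
\theta(\Gamma)=\len\big((0:_\Gamma g)/y\Gamma\big)-\len\big((0:_\Gamma y)/g\Gamma\big),
\]
provided that both lengths are finite. This is the case if $A$ is local and $\Gamma$ is locally free on the punctured spectrum.

\begin{lem}\label{count}
Let $A$ be a local ring and let $y,g$ be an exact pair, with $y$ a nonunit. Assume $A$, $A/yA$ and $A/gA$ are Cohen--Macaulay of dimension $n+1$. Let $\cF$ be a vector bundle on the punctured spectrum of $A$, and let $0<i<n$. Assume further:
\begin{enumerate}[\rm(i)]
\item $\hh^i(\cF/y\cF)=0$.
\item $(-1)^i\,\theta(\hh^0(\cF))\leq0$.
\end{enumerate}
Then the following hold:
\begin{enumerate}[\rm(a)]
\item $\hh^i(\cF)=0$.
\item If $J$ is an interval containing $i$ and $\hh^j(\cF)=0$ for all $j\in J$, then $\hh^j(\cF/y\cF)=0$ for all $j\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
There are exact sequences
\begin{equation}\label{e:pair}
0\to y\cF\to\cF\xrightarrow{\ g\ }g\cF\to0\quad\text{and}\quad0\to g\cF\to\cF\xrightarrow{\ y\ }y\cF\to0.
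\end{equation}
The sheaves $g\cF\cong\cF/y\cF$ and $y\cF\cong\cF/g\cF$ are vector bundles on the punctured spectra of $A/yA$ and $A/gA$. So all three sheaves have cohomology of finite length in degrees $1,\ldots,n-1$; see \ref{cores}.

For $0\leq j\leq i$, let $r_j$ and $r'_j$ be the lengths of the images of the connecting maps
\[
\hh^j(g\cF)\to\hh^{j+1}(y\cF)\quad\text{and}\quad\hh^j(y\cF)\to\hh^{j+1}(g\cF),
\]
respectively. Put $\Gamma=\hh^0(\cF)$. Then $\hh^0(g\cF)=(0:_\Gamma y)$ and $\hh^0(y\cF)=(0:_\Gamma g)$, so that $r'_0-r_0=\theta(\Gamma)$. For $1\leq j\leq i$, the two sequences \eqref{e:pair} give
\[
r_{j-1}+r_j=\len\hh^j(y\cF)+\len\hh^j(g\cF)-\len\hh^j(\cF)=r'_{j-1}+r'_j.
\]
Hence $r'_i-r_i=(-1)^i\theta(\Gamma)$. By (i) we have $r_i=0$, and so (ii) forces $r'_i=0$.

It follows that both maps $\hh^i(\cF)\to\hh^i(y\cF)\to\hh^i(\cF)$ are surjective. Their composite is multiplication by $y$, so Nakayama's lemma gives (a). It also gives $\hh^i(y\cF)=0$.

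If $j$ and $j+1$ lie in $J$, then both connecting maps in degree $j$ are bijective. Starting from $\hh^i(g\cF)=0=\hh^i(y\cF)$ and moving in either direction, we obtain (b).
\end{proof}

\begin{dfn}\label{tower}
A complete local ring $R$ is \emph{triangular} if there is a chain
\[
k[\![x_1,\ldots,x_d]\!]=R_0\subset R_1\subset\cdots\subset R_c=R,\qquad R_j=R_{j-1}[T]/(f_j),
\]
where each $f_j$ is monic of degree at least two and its other coefficients are nonunits. Such a ring is a complete intersection of dimension $d$. By Weierstrass preparation, every complete hypersurface containing a field is triangular with $c\leq1$.
\end{dfn}

\begin{chunk}\label{thetas}\textbf{The theta invariants.}
Fix a chain as in Definition \ref{tower}, and let $t_j\in R_j$ be the class of $T$. Set $A_j=R\otimes_{R_j}R$. This is a local ring, finite and free over $R_0$.

Write $f_j=(T-t_j)g_j$ in $R_j[T]$. Both factors are monic, so their classes $y_j$ and $g_j$ form an exact pair in
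\[
B_j=R_j\otimes_{R_{j-1}}R_j=R_j[T]/(f_j),
\]
and both quotients of $B_j$ are free over $R_j$. The ring $A_{j-1}$ is free over $B_j$. Hence $y_j,g_j$ is an exact pair in $A_{j-1}$, both quotients are Cohen--Macaulay of dimension $d$, and $A_{j-1}/y_jA_{j-1}=A_j$.

Let $V$ and $W$ be vector bundles on $U$. Pulling them back along the two maps $R\to A_j$ and tensoring gives a vector bundle $\cF_j$ on the punctured spectrum of $A_j$. We have $\cF_{j-1}/y_j\cF_{j-1}=\cF_j$ and $\cF_c=V\otimes W$. For $1\leq j\leq c$ we use the pair $y_j,g_j$ to define
\[
\theta_j(V,W)=\theta(\hh^0(\cF_{j-1})).
\]
\end{chunk}

We can now prove the main result of this section.

\begin{thm}\label{rigid}
Let $R$ be triangular, let $V$ and $W$ be nonzero vector bundles on $U$, and let $0<i<n$. Set $p=p_i(V)$, $q=q_i(V)$, $p'=p_i(W)$ and $q'=q_i(W)$. Assume:
\begin{enumerate}[\rm(i)]
\item $\hh^i(V\otimes W)=0$.
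\item $(-1)^i\theta_j(V,W)\leq0$ for $j=1,\ldots,c$ (e.g., all $\theta_j(V,W)$ vanish).
\end{enumerate}
Then the following hold:
\begin{enumerate}[\rm(a)]
\item $q+q'<i<n-p-p'$.
\item $\hh^a(V\otimes W)=0$ whenever $q+q'<a<n-p-p'$.
\end{enumerate}
\end{thm}

\begin{proof}
Starting from $\hh^i(\cF_c)=0$ and applying Lemma \ref{count}(a) repeatedly, we get $\hh^i(\cF_j)=0$ for $j=c,\ldots,0$.

Let $\pi$ be the finite flat map from $U$ to the punctured spectrum of $R_0$. Then $\pi_*V$ and $\pi_*W$ are vector bundles with the same cohomology as $V$ and $W$. Moreover, $\pi_*V\otimes\pi_*W$ is the direct image of $\cF_0$. So Proposition \ref{reg} gives (a), and shows that $\hh^a(\cF_0)=0$ for $q+q'<a<n-p-p'$. By Lemma \ref{count}(b), this vanishing passes in turn to $\cF_1,\ldots,\cF_c$, which proves (b).
\end{proof}

Over a hypersurface, Hochster's invariant is $\theta^R(M,N)=\len\Tor^R_{2j}(M,N)-\len\Tor^R_{2j+1}(M,N)$ for $j\gg0$. It agrees with ours:

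\begin{prop}\label{hoch}
Assume $c=1$. If $M$ and $N$ are $R$-modules which restrict to vector bundles $V$ and $W$ on $U$, then $\theta_1(V,W)=\theta^R(M,N)$.
\end{prop}

\begin{proof}
Set $A=A_0$. Let $\mathcal T$ be the doubly infinite complex of copies of $A$ with differentials $y_1$ and $g_1$ in turn, indexed so that its left half is the resolution of $R=A/y_1A$. Consider bounded complexes $C$ of $A$-modules whose cohomology modules are locally free, possibly of rank zero, on the punctured spectrum. For such $C$, the complex $\mathcal T\otimes_AC$ is $2$-periodic with homology of finite length. Let $\theta(C)$ be the even length minus the odd length. This extends the definition given for modules. It is additive on triangles, and it vanishes on modules of finite length.

Take $C=M\lotimes_{R_0}N$. The cone of the natural map $C\to\hh^0(\cF_0)$ has cohomology of finite length, so $\theta(C)=\theta_1(V,W)$. On the other hand $R\lotimes_AC\simeq M\lotimes_RN$, as one sees from $R$-free resolutions of $M$ and $N$. In high homological degrees this complex has the same homology as $\mathcal T\otimes_AC$. Thus $\theta(C)=\theta^R(M,N)$.
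\end{proof}

\begin{proof}[Proof of Theorem \ref{ihyp}]
Apply Theorem \ref{rigid} and Proposition \ref{hoch} with $i=r-1$. We have $a(M)=q+1$ and $b(M)=d-p$, and likewise for $N$.
\end{proof}

For $W=V^*$, Theorem \ref{rigid} determines the structure of the bundle.

\begin{cor}\label{end}
Let $R$ be triangular, let $V$ be a nonzero vector bundle on $U$ with coresolution $F$, and let $0<i<n$. Assume:
\begin{enumerate}[\rm(i)]
\item $\hh^i(V\otimes V^*)=0$.
\item $(-1)^i\theta_j(V,V^*)\leq0$ for $j=1,\ldots,c$.
\item $i$ is even, or $2i\neq n$.
\end{enumerate}
Then the minimal free resolution of $\tau_{\leq i}F$ is a monad for $V$ with at most $\min\{i,n-i\}$ terms.
\end{cor}

\begin{proof}
Use the notation of Theorem \ref{rigid} with $W=V^*$, and set $\Sigma=\{a\mid\hh^a(V)\neq0\}$. By \eqref{e:dual},
\[
q'=n-\min(\Sigma\cap[n-i,n])\quad\text{and}\quad p'=\max(\Sigma\cap[0,n-i]).
\]
If some $a\in\Sigma$ satisfies $i\leq a\leq n-i$, then $p+p'\geq(n-a)+a=n$. If some $a\in\Sigma$ satisfies $n-i\leq a\leq i$, then $q+q'\geq n$. Both contradict Theorem \ref{rigid}(a). Hence $\Sigma$ avoids the closed interval between $i$ and $n-i$. Consequently $\hh^i(V)=0$, $q'=p$ and $p'=q$.

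Theorem \ref{rigid} now says that $p+q<\min\{i,n-i\}$, and that $\hh^a(V\otimes V^*)=0$ for $p+q<a<n-p-q$. This range contains $i$ and $n-i$, so by (iii) it contains a positive even integer $2e$. As $q+2e<d-p$, it follows from \eqref{e:trunc} and \eqref{e:inj} that $\Ext^{2e}_R(\tau_{\leq i}F,\tau_{\leq i}F)=0$. Thus $\tau_{\leq i}F$ is perfect by Lemma \ref{perf}. By \ref{monad}, its minimal resolution has $p+q+1$ terms.
\end{proof}

\section{The second cohomology over arbitrary complete intersections}

In this section we prove Theorem \ref{itwo} in a more general form, and record its consequences. The first lemma is a variant of the lifting step in \cite[2.1]{Ce}. Since we do not assume that $\hh^1$ vanishes, we include a proof.

\begin{lem}\label{lift}
Let $S$ be a complete Cohen--Macaulay local ring, and let $R=S/fS$ for a nonzerodivisor $f$. Let $O\subseteq\Spec R$ be open with complement $Z$ of codimension at least four, and let $V$ be a vector bundle on $O$ with $\hh^2(V\otimes V^*)=0$. Then there are an open set $O'\subseteq\Spec S$ containing $O$ and a vector bundle $V'$ on $O'$ such that:
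\begin{enumerate}[\rm(a)]
\item The complement of $O'$ has codimension at least four.
\item $V'|_O\cong V$.
\item $\hh^2(V'\otimes V'^*)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O_m$ be the thickening of $O$ in $\Spec(S/f^mS)$. The obstruction to extending a lift of $V$ from $O_m$ to $O_{m+1}$ lies in $\hh^2(V\otimes V^*)$; see \cite[8.5.3]{Il}. So there are compatible vector bundles $V_m$ on $O_m$ with $V_1=V$, and exact sequences
\[
0\to V_a\xrightarrow{\ f^b\ }V_{a+b}\to V_b\to0.
\]
Set $M=\hh^0(V)$ and $N=\varprojlim\hh^0(V_m)$. Then $f$ is regular on $N$, the module $N/fN$ embeds in $M$, and $N$ is $f$-adically separated. As $S$ is complete, $N$ is finitely generated.

We show that the cokernel of $N\to M$ is supported on $Z$. Let $\delta_m\colon\hh^0(V_m)\to\hh^1(V)$ be the obstruction to lifting a section to $V_{m+1}$. Then $\delta_{m+1}(fs)=\delta_m(s)$, so the images of the $\delta_m$ form an ascending chain. The module $\hh^1(V)$ is finitely generated by \eqref{e:cores}, so the chain is constant from some index $e$ on.

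Given $s\in\hh^0(V_m)$ with $m>e$, choose $s'\in\hh^0(V_e)$ with $\delta_e(s')=\delta_m(s)$. Then $s-f^{m-e}s'$ lifts to $V_{m+1}$, and it agrees with $s$ in $V_{m-e}$. Repeating this step from $m=e+1$ on, we see that $N$ and $\hh^0(V_{e+1})$ have the same image in $M$. The cokernel therefore embeds in $\hh^1(V_e)$, which is supported on $Z$ because $\hh^1(V)$ is.

For $\fp\in O$, the module $(N/fN)_\fp=M_\fp$ is free over $R_\fp$, and so $N_\fp$ is free over $S_\fp$. Let $O'$ be the complement of $\NF(N)$, and let $V'$ be the restriction of $N$ to $O'$. Then (b) holds. Also $\dim\NF(N)\leq\dim Z+1$, which gives (a).

Finally, let $E$ be a coresolution of $V'\otimes V'^*$. Then $E/fE$ is a coresolution of $V\otimes V^*$. Hence $\hh^2(E)/f\hh^2(E)\subseteq\hh^2(E/fE)=0$, and (c) follows from Nakayama's lemma and \eqref{e:cores}.
\end{proof}

\begin{thm}\label{two}
Let $R$ be a local complete intersection, and let $Z\subseteq\Spec R$ be closed of codimension at least four. Let $V$ be a vector bundle on $O=\Spec R\setminus Z$, and set $M=\hh^0(V)$. If $\hh^2(V\otimes V^*)=0$, then $\pd_R(M)\leq1$ or $\pd_R(M^*)\leq1$.
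\end{thm}

\begin{proof}
By flat base change we may assume $R$ is complete. Then $R$ is the quotient of a ring $Q=\Lambda[\![\mathbf x]\!]$ as in \ref{kun} by a regular sequence. Apply Lemma \ref{lift} once for each member of the sequence. We obtain a vector bundle $W$ on an open subset of $\Spec Q$, with complement $Z'$ of codimension at least four, such that $W|_O\cong V$ and $\hh^2(W\otimes W^*)=0$.

Let $F$ and $G$ be bounded coresolutions of $W$ and $W^*$. Then $\hh^2(F\otimes_QG)=0$, so $\hh^2(F\boxtimes G)=0$ by \eqref{e:diag} and Lemma \ref{kos}(a). It follows from \eqref{e:kun} that $\hh^1(W)\boxtimes\hh^1(W^*)=0$. Hence one of the two factors is zero. Since $M^*=\hh^0(V^*)$, we may assume by symmetry that $\hh^1(W)=0$.

The module $N=\hh^0(W)$ then satisfies $\hh^j_{Z'}(N)=0$ for $j\leq2$. So $\Ext^2_Q(N,N)=0$ by \eqref{e:inj}, and $\pd_Q(N)\leq1$ by Theorem \ref{joth}. Reducing a free resolution of $N$ to $R$, we get a map $L_1\to L_0$ of free $R$-modules which on $O$ is injective with cokernel $V$. This map is injective, because $O$ contains the associated primes of $R$. Its cokernel $M'$ thus has projective dimension at most one. In particular $\hh^j_Z(M')=0$ for $j\leq2$, so $M'=\hh^0(V)=M$.
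\end{proof}

Theorem \ref{itwo} is the case $Z=\{\fm\}$. Part (i) of the next corollary is the theorem of \v{C}esnavi\v{c}ius \cite[2.3]{Ce}, and part (iii) for line bundles is Grothendieck's theorem that $\operatorname{Pic}(U)=0$.

\begin{cor}\label{free}
Let $R$ be a local complete intersection of dimension $d\geq4$, and let $V$ be a vector bundle on $U$ with $\hh^2(V\otimes V^*)=0$. Then $V$ is free provided that at least one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\hh^1(V\otimes V^*)=0$.
\item $d=4$.
\item $\rank V\leq d-2$.
\item $V\cong V^*$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose $V$ is not free. By Theorem \ref{two}, after replacing $V$ by $V^*$ if necessary, $M=\hh^0(V)$ has projective dimension one. Then $\Ext^1_R(M,M)\cong\Ext^1_R(M,R)\otimes_RM\neq0$, so $\hh^1(V\otimes V^*)\neq0$ by \eqref{e:inj}. This excludes (i), and by \eqref{e:dual} it also excludes (ii).

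The maximal minors of a minimal presentation of $M$ generate an $\fm$-primary ideal. Its height is at most $\rank V+1$ by \cite{EN}, which excludes (iii). Finally, $\hh^1(V^*)=\Ext^1_R(M,R)\neq0$, whereas $\hh^1(V)=0$ because $\depth M\geq3$. This excludes (iv).
\end{proof}

The following removes Serre's condition $(S_3)$ from \cite[8.25(i)]{ACS}.

\begin{cor}
Let $R$ be a local complete intersection of dimension $d\geq2$, and let $M$ be a reflexive module which is free at all primes of height at most one. If $\hh^{d-2}_\fm(M\otimes_RM^*)=0$, then $\pd_R(M)\leq1$ or $\pd_R(M^*)\leq1$.
\end{cor}

\begin{proof}
By local duality, $\Ext^2_R(M\otimes_RM^*,R)=0$. Let $\fp$ be minimal in $\NF(M)$, of height $h\geq2$. Local duality over $R_\fp$ gives $\hh^{h-2}_{\fp R_\fp}(M_\fp\otimes M_\fp^*)=0$. If $h=2$, then $M_\fp$ is maximal Cohen--Macaulay, and this vanishing of $\hh^0$ makes it free by \cite[8.14]{ACS}. If $h=3$, then $M_\fp$ has positive depth, and the vanishing of $\hh^1$ makes it free by \cite[8.2]{ACS}.

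So $Z=\NF(M)$ has codimension at least four. Let $V$ be the restriction of $M$ to the complement of $Z$. By \eqref{e:cores}, $\hh^2(V\otimes V^*)\cong\Ext^2_R(M\otimes_RM^*,R)=0$. Now apply Theorem \ref{two}.
\end{proof}

\section{Monads and splitting criteria for vector bundles}

We now pass to projective varieties and prove Theorem \ref{main}. First we list some varieties to which part (i) applies.

\begin{eg}\label{tri} $\phantom{}$
\begin{enumerate}[\rm(i)]
\item A hypersurface is triangular: choose coordinates so that it does not contain $(0:\cdots:0:1)$.
\item Let $X$ be defined by $c$ linearly independent forms $\sum_sa_{js}x_s^m$. After row reduction and a permutation of the variables, the $j$-th equation is $x_{n+j}^m$ plus a form in $x_0,\ldots,x_n$. So $X$ is triangular. It is smooth for general coefficients if $m$ is invertible in $k$.
\item In characteristic different from two, a smooth intersection of two quadrics can be diagonalized over $\bar k$ \cite[2.1]{Re}. So it is triangular by (ii).
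\end{enumerate}
\end{eg}

Let $k$ be algebraically closed and let $X$ be triangular, with homogeneous coordinate ring $S$. We may discard linear equations by eliminating variables. Let $S_j\subseteq S$ be the subring generated by $x_0,\ldots,x_{n+j}$. Completing $S_0\subset\cdots\subset S_c$ at the irrelevant ideals gives a chain as in Definition \ref{tower}. So the invariants $\theta_j$ are defined for pairs of vector bundles on $X$, and they can be computed before completion.

\begin{lem}\label{odd}
If $X$ is smooth, triangular and of odd dimension $n\geq3$, then $\theta_j(\cE,\cE')=0$ for all vector bundles $\cE$ and $\cE'$ on $X$ and all $j$.
\end{lem}

\begin{proof}
By the weak Lefschetz theorem and Poincar\'e duality, the even $\ell$-adic cohomology of $X$ is spanned by the powers of the hyperplane class. Hence there are finite sums $\ch(\cE)=\sum a_s\ch(\cO(s))$ and $\ch(\cE')=\sum a'_u\ch(\cO(u))$ with coefficients in $\mathbb{Q}_\ell$.

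Set $A=S\otimes_{S_{j-1}}S$ and $Y=\Proj A$. The two projections $\pi_1,\pi_2\colon Y\to X$ are finite, and both pull $\cO(1)$ back to $\cO(1)$. Put $\cF=\pi_1^*\cE\otimes\pi_2^*\cE'$. For every coherent sheaf $\cG$ on $Y$, the projection formula and Riemann--Roch on $X$, used once for each $\pi_s$, give
\begin{equation}\label{e:rr}
\chi(Y,\cF\otimes\cG)=\sum_{s,u}a_sa'_u\,\chi(Y,\cG(s+u)).
\end{equation}

The exact pair $y=y_j$, $g=g_j$ is homogeneous, of degrees $1$ and $b$, say. Let $\gamma$, $h$ and $h'$ be the Hilbert series of $\Gamma=\hh^0_*(\cF)$, $\hh^0_*(\cF/y\cF)$ and $\hh^0_*(\cF/g\cF)$. Then $(0:_\Gamma y)$ and $(0:_\Gamma g)$ have Hilbert series $t^bh$ and $th'$. So the finite length modules $(0:_\Gamma g)/y\Gamma$ and $(0:_\Gamma y)/g\Gamma$ have Hilbert series $t(h'-\gamma+t^bh)$ and $t^b(h-\gamma+th')$. It follows that
\begin{equation}\label{e:hilb}
\theta_j(\cE,\cE')=\big[(1-t)h'-(1-t^b)h\big]_{t=1}.
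\end{equation}
The right side does not change if Laurent polynomials are added to $h$ and $h'$.

Write $H_L$ for the Hilbert series of a module $L$, and set $\varphi=\sum a_sa'_ut^{-s-u}$. By \eqref{e:rr}, the series $h$ and $h'$ differ from $\varphi H_{A/yA}$ and $\varphi H_{A/gA}$ by Laurent polynomials. Since $y,g$ is an exact pair,
\[
H_{A/yA}+tH_{A/gA}=H_A=H_{A/gA}+t^bH_{A/yA}.
\]
Thus $(1-t)H_{A/gA}=(1-t^b)H_{A/yA}$, and \eqref{e:hilb} is zero.
\end{proof}

In even dimension we use a consequence of the Hodge--Riemann relations.

\begin{thm}[Moore, Piepmeyer, Spiroff and Walker {\cite[3.3 and 3.4]{MPSW}}]\label{hr}
Let $X=\Proj S$ be a smooth complex hypersurface of even dimension $n$, and let $M$ and $N$ be graded $S$-modules. Then $\theta^S(M,N)$ is a bilinear function of the cohomology classes $\ch_{n/2}(\widetilde M)$ and $\ch_{n/2}(\widetilde N)$. Moreover, $(-1)^{n/2}\theta^S(M,M)\leq0$.
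\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be the homogeneous coordinate ring of $X$. Complexes of split bundles correspond to complexes of graded free $S$-modules. For $a\geq1$, the module $\hh^a_*(X,\cE)$ is the cohomology of the associated bundle $V$ on the punctured spectrum of $\widehat S$. So the ``if'' part follows from \eqref{e:easy}, applied to the monad and its dual.

For the converse, assume $\cE\neq0$ and $\hh^i_*(X,\cE\otimes\cE^*)=0$. Set $M=\hh^0_*(X,\cE)$.

In case (iii), we have $\hh^2(V\otimes V^*)=0$ by \eqref{e:dual}. By Theorem \ref{two}, $M$ or $M^*$ has a graded free resolution of length at most one. This resolution, or its dual, is a split monad for $\cE$ with at most two terms. If $n=3$, then $\cE$ splits by Corollary \ref{free}(ii).

In cases (i) and (ii), let $F$ be the dual of a graded free resolution of $M^*$, and let $L$ be the minimal graded free resolution of $\tau_{\leq i}F$. It suffices to show that $L$ has at most $\min\{i,n-i\}$ terms. This can be checked after extending $k$ to $\bar k$ and completing, so we only need to verify hypotheses (ii) and (iii) of Corollary \ref{end}. If $n$ is odd, they hold by Lemma \ref{odd}.

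There remains the case of a smooth complex hypersurface with $n$ and $i$ both even. Since $\ch_{n/2}(\cE^*)=(-1)^{n/2}\ch_{n/2}(\cE)$, Proposition \ref{hoch} and Theorem \ref{hr} give
\[
\theta_1(V,V^*)=\theta^S(M,M^*)=(-1)^{n/2}\theta^S(M,M)\leq0.
\]
As $i$ is even, Corollary \ref{end} applies again.
\end{proof}

Corollary \ref{ly} is the case $i=1$ of Theorem \ref{main}(i). Corollary \ref{free}(iii) gives one more splitting criterion, valid on singular varieties as well.

\begin{cor}
Let $X$ be a complete intersection of dimension $n\geq3$, and let $\cE$ be a vector bundle on $X$ of rank less than $n$. Then $\cE$ splits if and only if $\hh^2_*(X,\cE\otimes\cE^*)=0$.
\end{cor}

We end with examples showing that our hypotheses and conclusions are needed.

\begin{eg}\label{sharp} $\phantom{}$
\begin{enumerate}[\rm(i)]
\item On a smooth complex quadric of even dimension $n\geq4$, a spinor bundle $\cE$ is not split, although $\hh^1_*(X,\cE\otimes\cE^*)=0$; see \cite[3.2]{Ce}. So Theorem \ref{main} does not extend to $n$ even and $i$ odd, which is the only case it leaves out for smooth complex hypersurfaces. Since $\hh^2_*(X,\cE\otimes\cE^*)\neq0$, hypothesis (ii) of Theorem \ref{rigid} cannot be dropped either.
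\item Let $R$ be a local complete intersection of dimension $d\geq5$, and let $M$ be the second syzygy of $k$. Its bundle has a monad with two terms, so $\hh^3_\fm(M\otimes_RM^*)=0$ by \eqref{e:easy}. But $\depth M=2$, so $\pd_R(M)>1$. Hence both alternatives in Theorem \ref{itwo} are necessary.
\item Let $R$ be the local ring at the vertex of the cone over the Segre variety $\PP^2\times\PP^2$, and let $V$ be the line bundle induced by $\cO(1,0)$. Then $R$ is a Gorenstein isolated singularity of dimension five, and $\hh^2(V\otimes V^*)=0$. A line bundle with a monad is trivial, by taking determinants, and $V$ is not trivial. So Theorem \ref{two} does not extend to Gorenstein rings.
\end{enumerate}
\end{eg}

\end{document}
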